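\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Normalized solutions for a coupled Schr\"odinger system:
a short proof and an exceptional coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartsch, Zhong and Zou on positive
solutions of
\[
 -\De u+\la_1u=\mu_1u^3+\be uv^2,\qquad
 -\De v+\la_2v=\mu_2v^3+\be u^2v\qquad\text{in }\R^3
\]
with prescribed $L^2$-norms $a$ and $b$. The proof counts the local maxima of
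the quartic part of the energy on a compact convex set. It needs no bifurcation
theory, fixed point index, a priori bounds or Palais--Smale sequences. We obtain
every assertion of the original theorem except one, namely existence for all
masses at the single value $\be=\tau_0\min\{\mu_1,\mu_2\}$. We prove that this
assertion is false, for every choice of $\mu_1,\mu_2>0$.

\medskip\noindent
{\it Key words:} Schr\"odinger system; normalized solution; convex constraint;
mountain pass; zero-energy resonance.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Two interacting Bose--Einstein condensates, or two incoherent light beams in a
Kerr medium, are commonly described by
\[
\begin{cases}
 -i\partial_t\Phi_1=\De\Phi_1+(\mu_1|\Phi_1|^2+\be|\Phi_2|^2)\Phi_1,\\
 -i\partial_t\Phi_2=\De\Phi_2+(\mu_2|\Phi_2|^2+\be|\Phi_1|^2)\Phi_2,
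\end{cases}\qquad (x,t)\in\R^3\times\R .
\]
Throughout, all interactions are attractive: $\mu_1,\mu_2,\be>0$. Standing waves
$(e^{i\la_1t}u,e^{i\la_2t}v)$ correspond to solutions of
\begin{equation}\label{eq:system}
\begin{cases}
 -\De u+\la_1u=\mu_1u^3+\be uv^2,\\
 -\De v+\la_2v=\mu_2v^3+\be u^2v,
\end{cases}\qquad\text{in }\R^3 .
\end{equation}
Since the evolution preserves the mass of each component, one would like to
prescribe $\int u^2=a^2$ and $\int v^2=b^2$ and to treat the frequencies
$\la_1,\la_2$ as unknowns. The energy is unbounded below under these
constraints, and the constraints are not weakly closed.

Bartsch, Jeanjean and Soave \cite{BJS} found positive solutions by minimax
methods for small and for large $\be$, with bounds on $\be$ that degenerate as
$a/b$ tends to $0$ or $\infty$. Ranges of $\be$ that work for all masses were
obtained by Bartsch, Zhong and Zou \cite{BZZ}. Their proof follows global
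branches of solutions of \eqref{eq:system}. It uses the fixed point index in
cones, a blow-up analysis as $\la_1/\la_2$ tends to $0$ or $\infty$, and a
uniqueness theorem in these regimes. Later Jeanjean, Zhang and Zhong \cite{JZZ}
recovered by variational methods, and for more general powers, the part of the
theorem which can be reached by minimization on the Pohozaev manifold. For the
rest, in particular for weak coupling and arbitrary masses, we know of no proof
other than that of \cite{BZZ}.

Here all cases are treated by one argument. We consider
\begin{equation}\label{eq:Q}
 Q(u,v)=\int_{\R^3}q(u,v),\qquad q(u,v)=\mu_1u^4+\mu_2v^4+2\be u^2v^2,
\end{equation}
on the set of nonnegative radial pairs with kinetic energy at most $1$ and
masses at most $a^2$ and $b^2$. This set is convex, and compact in $L^4$. Apart
from $0$ and two explicit semitrivial pairs, every critical point of $Q$ on it
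gives a normalized solution. Hence, if there is no normalized solution, exactly
one of the semitrivial pairs is a local maximum: at least one by compactness,
and not both by the mountain pass lemma. Whether a semitrivial pair is a local
maximum can be read off from the Gagliardo--Nirenberg inequality.

Several ingredients are borrowed. Maximizing the quartic term for given masses
and kinetic energy goes back to Weinstein \cite{We} for one equation, and was
used by Noris, Tavares and Verzini \cite{NTV} for trapped systems. The
relaxation of the mass constraints to inequalities is taken from
\cite{BM,MS,JZZ}, and the recovery of the masses from a Liouville theorem from
\cite{Ik,BJS}. The perturbation of a semitrivial pair in the second half of
Lemma~\ref{lem:local} is as in \cite{JZZ}. What seems to be new is the mountain
pass between the semitrivial pairs inside one compact convex set, the barrier
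used for the explicit bound on $a/b$, and the nonexistence theorem.

Section~\ref{sec:results} contains the results and compares them with
\cite{BZZ,JZZ}. Section~\ref{sec:prelim} lists the classical facts we use. The
main argument is in Section~\ref{sec:convex}. Section~\ref{sec:asympt} studies
the exceptional value of $\be$ and plays no role in the existence proof. Both
theorems are proved in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of results}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $|\cdot|_p$ denote the norm of $L^p(\R^3)$. Given $a,b>0$, the problem is to
find $\la_1,\la_2>0$ and $u,v\in H^1_{rad}(\R^3)$ such that
\begin{equation}\label{eq:main}
 (u,v)\text{ solves \eqref{eq:system}},\qquad u,v>0,\qquad |u|_2=a,\quad |v|_2=b .
\end{equation}
Let $U$ be the positive radial solution of $-\De U+U=U^3$ in $H^1(\R^3)$, and
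\begin{equation}\label{eq:tau}
 \tau_0=\inf_{h\in\mathcal D^{1,2}(\R^3)\setminus\{0\}}
        \frac{|\nabla h|_2^2}{\int_{\R^3}U^2h^2}.
\end{equation}
As the two components may be interchanged, we state the results for
$\mu_2\le\mu_1$.

\begin{theorem}\label{thm:exist}
Let $0<\mu_2\le\mu_1$.
\begin{itemize}
\item[\rm a)] If $0<\be<\tau_0\mu_2$ or $\be>\tau_0\mu_1$, then \eqref{eq:main}
is solvable for all $a,b>0$.
\item[\rm b)] If $\mu_2<\mu_1$ and $\tau_0\mu_2\le\be\le\tau_0\mu_1$, then
\eqref{eq:main} is solvable whenever $a/b\le\mu_2/\mu_1$. If moreover
$\be<\mu_2$, it is also solvable whenever
\begin{equation}\label{eq:delta}
 \frac ab\le\sqrt{\frac{\mu_2-\be}{\mu_1-\be}} .
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 2.1]{BZZ}, with explicit bounds in b), except for one
point: in \cite{BZZ} the value $\be=\tau_0\mu_2$ is included in a). It cannot be
included.

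\begin{theorem}\label{thm:nonexist}
Let $0<\mu_2\le\mu_1$ and $\be=\tau_0\mu_2$. There is $\rho_*>0$ such that
\eqref{eq:main} has no solution if $a/b>\rho_*$.
\end{theorem}

\begin{remark}
In particular, for $\mu_1=\mu_2$ normalized solutions exist for all masses if
and only if $\be\ne\tau_0\mu_1$. The discrepancy with \cite{BZZ} comes from
Lemma~5.5 and Corollary~5.6 there (numbering of the arXiv version). They assert
that $u(0)$ has order $\la_1^{1/2}$ and that $|u|_2\to\infty$ when $\la_2=1$ and
$\la_1\to0$. Step~1 of the proof of that lemma takes for granted that
$u(\cdot/\sqrt{\la_1})/u(0)$ converges uniformly near the origin, where the
rescaled potential is unbounded. For $\be=\tau_0\mu_2$ the limiting operator
$-\De-\tau_0U^2$ has a zero-energy resonance. Lemma~\ref{lem:resonance} shows
that $u(0)$ then has order $\la_1^{1/4}$ and that $|u|_2$ stays bounded.
\end{remark}

\begin{remark}
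For the cubic system, the main theorem of \cite{JZZ} gives a ground state if
$\be>\tau_0\mu_2$ and $\mu_1a\le\mu_2b$, or if $\be>\tau_0\mu_1$ and
$\mu_1a\ge\mu_2b$. This covers the second range in a) and, for
$\be>\tau_0\mu_2$, the first bound in b). It covers neither
$\be\le\tau_0\mu_2$ nor the bound \eqref{eq:delta}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Radial functions are also regarded as functions of $r=|x|$, so that
$r\De u=(ru)''$. Solutions of \eqref{eq:system} in $H^1$ are smooth and vanish
at infinity. The scaling
\begin{equation}\label{eq:scaling}
 (u,v)\mapsto\big(su(s\,\cdot),sv(s\,\cdot)\big),\qquad s>0,
\end{equation}
maps solutions to solutions. It multiplies the frequencies by $s^2$ and both
$L^2$-norms by $s^{-1/2}$. For Theorem~\ref{thm:exist} we quote four classical
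facts.

\begin{itemize}
\item[(F1)] The embedding $H^1_{rad}(\R^3)\subset L^4(\R^3)$ is compact
\cite{St}.
\item[(F2)] $U$ is the only positive radial solution of $-\De U+U=U^3$ vanishing
at infinity \cite{Kw}. It is decreasing, $U$ and $U'$ decay exponentially, and
$|\nabla U|_2^2=\frac34|U|_4^4$ by the Pohozaev identity.
\item[(F3)] There is $G>0$ such that $|h|_4^4\le G|h|_2|\nabla h|_2^3$ on
$H^1(\R^3)$, with equality for $h=\alpha U(\kappa\,\cdot)$, $\alpha,\kappa>0$
\cite{We}.
\item[(F4)] (Kuhn--Tucker rule, \cite[\S8.3]{Lu}.) Let $g_1,\dots,g_k$ be convex
$C^1$ functions on a Hilbert space which are all negative at some point. If $w$
maximizes a continuous linear form $\ell$ on $\{g_1\le0,\dots,g_k\le0\}$, then
$\ell=\sum\nu_jg_j'(w)$ with $\nu_j\ge0$ and $\nu_jg_j(w)=0$.
\end{itemize}

The Sobolev inequality and (F2) give $0<\tau_0\le\frac34$. For $m,t>0$ let
$W_{m,t}$ be the unique function $\alpha U(\kappa\,\cdot)$ with
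$|W_{m,t}|_2=m$ and $|\nabla W_{m,t}|_2^2=t$. Here $\kappa$ depends only on
$t/m^2$, and $|W_{m,t}|_4^4=Gmt^{3/2}$. For $t=1$ we get from (F2) that
$Gm=|W_{m,1}|_4^4/|\nabla W_{m,1}|_2^2=\frac43\alpha^2/\kappa^2$. A change of
variables in \eqref{eq:tau} therefore yields
\begin{equation}\label{eq:tau-scaled}
 \sup_{h\in\mathcal D^{1,2},\ |\nabla h|_2=1}\int_{\R^3}W_{m,1}^2h^2
 =\frac{\alpha^2}{\kappa^2\tau_0}=\frac{3Gm}{4\tau_0}.
\end{equation}

Let $X=L^4(\R^3,\R^2)$ with the norm $\|(u,v)\|=(|u|_4^4+|v|_4^4)^{1/4}$, and
let $\cK\subset X$ be compact and convex. We call $w\in\cK$ a \emph{critical
point} if
\[
 Q'(w)(z-w)\le0\qquad\text{for all }z\in\cK .
\]
Local maxima of $Q$ on $\cK$ are critical points. The next lemma is an easy case
of the mountain pass theorem on convex sets, cf.\ \cite{Sz}. We prove it using
one step of the projected gradient method as the deformation.

\begin{lemma}\label{lem:mp}
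Let $w_1\neq w_2$ be strict local maxima of $Q$ on $\cK$, and let
$c=\sup_\gamma\min_\gamma Q$, where $\gamma$ runs through the paths in $\cK$
from $w_1$ to $w_2$. Then $c<\min\{Q(w_1),Q(w_2)\}$, and there is a critical
point $w$ with $Q(w)=c$.
\end{lemma}

\begin{proof}
Every path meets a fixed small sphere of $\cK$ around $w_i$, and the maximum of
$Q$ on this compact set is less than $Q(w_i)$. This proves the inequality.

Since $Q''$ is bounded on $\cK$, there is $M>0$ with
\[
 Q(z)-Q(w)\ge Q'(w)(z-w)-M\|z-w\|^2\qquad\text{for }w,z\in\cK .
\]
The right hand side is strictly concave in $z$, so it has a unique maximizer
$T(w)\in\cK$. By uniqueness and compactness, $T$ is continuous. If $w$ is
critical, then $T(w)=w$. Otherwise the maximum is positive, so $Q(T(w))>Q(w)$.

Suppose that no critical point has level $c$. Then $Q\circ T>c$ on $\{Q\ge c\}$.
Hence the compact set $\{Q\circ T\le c\}$ lies in $\{Q\le c-\eta\}$ for some
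$\eta>0$. Take a path $\gamma$ on which $Q>c-\eta$. Then $T\circ\gamma$ is a
path from $w_1$ to $w_2$ on which $Q>c$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points on a compact convex set}\label{sec:convex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $\mu_1,\mu_2,\be,a,b>0$ are arbitrary. We set
\[
 \cK=\big\{(u,v)\in H^1_{rad}(\R^3,\R^2):\ u,v\ge0,\
 |\nabla u|_2^2+|\nabla v|_2^2\le1,\ |u|_2\le a,\ |v|_2\le b\big\}.
\]
This convex set always carries the topology of $X$, in which it is compact by
(F1). It contains the semitrivial pairs
\[
 e_1=(W_{a,1},0),\quad e_2=(0,W_{b,1}),\qquad\text{with}\quad
 Q(e_1)=G\mu_1a,\quad Q(e_2)=G\mu_2b .
\]

\begin{lemma}\label{lem:crit}
If there is a critical point $(u,v)\in\cK\setminus\{0,e_1,e_2\}$, then
\eqref{eq:main} has a solution.
\end{lemma}

\begin{proof}
The pair $(u,v)$ maximizes the linear form $Q'(u,v)$ on $\cK$. This form does
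not decrease when both components are replaced by their absolute values, so the
sign condition in $\cK$ may be ignored. By (F4) there are
$\nu,\sigma_1,\sigma_2\ge0$ with
\begin{equation}\label{eq:KT}
 -\nu\De u+\sigma_1u=\mu_1u^3+\be uv^2,\qquad
 -\nu\De v+\sigma_2v=\mu_2v^3+\be u^2v,
\end{equation}
and a constraint holds with equality if its multiplier is positive. (Radial test
functions suffice, because all terms are radial.)

Suppose $\nu=0$. Then $\mu_1u^2+\be v^2=\sigma_1$ wherever $u>0$, and
$\mu_2v^2+\be u^2=\sigma_2$ wherever $v>0$. So the nonzero values of $u^2+v^2$
stay away from $0$. This is impossible for a nonzero integrable function that is
continuous on $\R^3\setminus\{0\}$. Thus $\nu>0$ and
$|\nabla u|_2^2+|\nabla v|_2^2=1$.

If $u\ne0$, then $u>0$ by the strong maximum principle. Moreover $\sigma_1>0$.
Indeed, otherwise $ru$ would be positive and concave on $(0,\infty)$, hence
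nondecreasing, and $u\notin L^2(\R^3)$. Therefore $|u|_2=a$. In the same way
$v\ne0$ implies $v>0$, $\sigma_2>0$ and $|v|_2=b$.

If $v=0$, then \eqref{eq:KT} and (F2) show that $u$ has the form
$\alpha U(\kappa\,\cdot)$, so $(u,v)=e_1$. Likewise $u=0$ gives $e_2$. Hence
$u,v>0$, and $\nu^{-3/2}\big(u(\cdot/\nu),v(\cdot/\nu)\big)$ solves
\eqref{eq:main} with $\la_i=\sigma_i/\nu^3$.
\end{proof}

\begin{proposition}\label{prop:one}
If \eqref{eq:main} has no solution, then $Q$ has exactly one local maximum point
on $\cK$, and this point is $e_1$ or $e_2$.
\end{proposition}

\begin{proof}
A maximum exists by compactness. As $0$ is not a local maximum,
Lemma~\ref{lem:crit} shows that all local maxima lie in $\{e_1,e_2\}$. They are
strict, since a nearby point with the same value is again a local maximum. If
both $e_1$ and $e_2$ were local maxima, Lemma~\ref{lem:mp} would give a critical
point at a level $c<\min\{Q(e_1),Q(e_2)\}$. Here $c>0$, because $Q>0$ on the
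segment from $e_1$ to $e_2$. This contradicts Lemma~\ref{lem:crit}.
\end{proof}

It remains to look at $Q$ near $e_1$ and $e_2$. Since $|\nabla v|_2$ is lower
semicontinuous on $\cK$ and equals $1$ at $e_2$, we have
\begin{equation}\label{eq:t-small}
 |\nabla u|_2\to0\qquad\text{as }(u,v)\to e_2\text{ in }\cK .
\end{equation}

\begin{lemma}\label{lem:local}
The point $e_i$ is a local maximum of $Q$ on $\cK$ if $\be<\tau_0\mu_i$, and it
is not a local maximum if $\be>\tau_0\mu_i$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=2$. Write $V=W_{b,1}$. Let $(u,v)\to e_2$ in $\cK$,
so that $t=|\nabla u|_2^2\to0$. By interpolation $v\to V$ in $L^3$, hence
\[
 \Big|\int_{\R^3}u^2(v^2-V^2)\Big|\le|u|_6^2\,|v-V|_3\,|v+V|_3=o(1)\,t .
\]
Now (F3) and \eqref{eq:tau-scaled} give
\begin{align*}
 Q(u,v)&\le G\mu_1at^{3/2}+G\mu_2b(1-t)^{3/2}
        +\Big(\frac{3Gb\be}{2\tau_0}+o(1)\Big)t\\
 &=Q(e_2)+\frac{3Gb}{2}\Big(\frac{\be}{\tau_0}-\mu_2+o(1)\Big)t ,
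\end{align*}
which proves the first claim.

Let $\be>\tau_0\mu_2$. By \eqref{eq:tau-scaled}, density and Schwarz
symmetrization, there is $0\le h\in H^1_{rad}$ with $|\nabla h|_2=1$ and
$2\be\int V^2h^2>\frac32G\mu_2b$. For small $t>0$ the pair
$z_t=(\sqrt t\,h,W_{b,1-t})$ lies in $\cK$, it tends to $e_2$ as $t\to0$, and
\begin{align*}
 Q(z_t)&\ge G\mu_2b(1-t)^{3/2}+2\be t\int_{\R^3}W_{b,1-t}^2h^2\\
 &=Q(e_2)+\Big(2\be\int_{\R^3}V^2h^2-\frac32G\mu_2b+o(1)\Big)t>Q(e_2).\qedhere
\end{align*}
\end{proof}

A reader interested only in existence may now go to Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic behavior of positive solutions for
$\be=\tau_0\mu_2$}\label{sec:asympt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section prepares the proof of Theorem~\ref{thm:nonexist}. After multiplying
$u$ and $v$ by $\sqrt{\mu_2}$ we may assume
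\begin{equation}\label{eq:threshold}
 \mu_2=1\le\mu_1,\qquad \be=\tau_0 .
\end{equation}
By a positive solution we mean a solution of \eqref{eq:system} with
$\la_1,\la_2>0$ and $0<u,v\in H^1_{rad}$. We quote two more known facts.
\begin{itemize}
\item[(F5)] Both components of a positive solution are decreasing in $r$
\cite{BS}.
\item[(F6)] $U$ minimizes $(|\nabla h|_2^2+|h|_2^2)/|h|_4^2$ on
$H^1\setminus\{0\}$, and $L=-\De+1-3U^2$ is an isomorphism from $H^2_{rad}$ onto
$L^2_{rad}$; see \cite{Kw,CGNT}.
\end{itemize}
We also use the following form of the maximum principle. Let $k>0$ and
$y(r)\to0$ as $r\to\infty$, which holds for $y=ru$ with $u\in H^1_{rad}$. Then
\begin{equation}\label{eq:comp}
 y''\ge k^2y\ \text{ on }[R,\infty)\quad\Longrightarrow\quad
 y(r)\le y(R)e^{-k(r-R)}\ \text{ on }[R,\infty),
\end{equation}
and the same is true with both inequalities reversed. Constants $c,C>0$ do not
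depend on $n$, and $f\asymp g$ means $cg\le f\le Cg$.

The first lemma is a routine compactness statement.

\begin{lemma}\label{lem:compact}
Let $(u_n,v_n)$ be positive solutions with frequencies $\la_{1,n},\la_{2,n}$ and
$u_n(0)+v_n(0)=1$. Along a subsequence, $\la_{i,n}\to\la_i\ge0$, and $(u_n,v_n)$
converges uniformly on $\R^3$ to a solution $(u,v)\ne0$ of \eqref{eq:system}
that vanishes at infinity. If $\la_1>0$ then $u_n\le Ce^{-cr}$, and if $\la_1=0$
then $u=0$. The same holds for the second component.
\end{lemma}

\begin{proof}
By (F5) we have $u_n,v_n\le1$, and the equations at the origin give
$\la_{i,n}\le\mu_i+\be$. By elliptic estimates a subsequence converges in
$C^2_{loc}$ to a nonnegative, nonincreasing solution $(u,v)\neq0$ with bounded
first and second derivatives. Let $(\bar u,\bar v)$ be its limit as
$r\to\infty$. Then $u',v'\to0$. By the equations $u'',v''$ have limits, which
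must be $0$. It follows that $\la_1\bar u^2+\la_2\bar v^2=q(\bar u,\bar v)$. The
function
\[
 H_n=(u_n')^2+(v_n')^2-\la_{1,n}u_n^2-\la_{2,n}v_n^2+\tfrac12q(u_n,v_n)
\]
is integrable over $\R^3$, and $H_n'=-\frac4r\big((u_n')^2+(v_n')^2\big)\le0$.
Hence $H_n\ge0$. Letting $n\to\infty$ and then $r\to\infty$ we get
$-\frac12q(\bar u,\bar v)\ge0$, so $\bar u=\bar v=0$. By monotonicity the
convergence is uniform on $\R^3$.

If $\la_1>0$, then $(ru_n)''\ge\frac14\la_1ru_n$ outside a fixed ball for large
$n$, and \eqref{eq:comp} gives the decay. Suppose $\la_1=0$ and $u\ne0$. Then
$y=ru$ is positive and concave, hence nondecreasing, and
\[
 y'(r)\ge\mu_1\int_r^\infty\frac{y(s)^3}{s^2}\,ds\ge\mu_1\frac{y(r)^3}{r}.
\]
So $y^{-2}+2\mu_1\log r$ is nonincreasing, which is absurd.
\end{proof}

The infimum in \eqref{eq:tau} is attained at a positive radial function $\phi$,
by symmetrization and the weak continuity of $h\mapsto\int U^2h^2$ on
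$\mathcal D^{1,2}$. We normalize $\phi(0)=1$ and put $p=r\phi$. Then
\[
 p''=-\be U^2p,\qquad p(0)=0,\quad p'(0)=1 .
\]
Being positive and concave, $p$ is nondecreasing and $p\le r$. Since
$\phi\in L^6$ we have $p'(\infty)=0$, so $p'(r)=\be\int_r^\infty U^2p$ decays
exponentially. Thus $p$ is bounded, and $\phi\in L^4(\R^3)$. Define
\[
 \psi=\be L^{-1}(U\phi^2),\qquad
 \Gamma=\int_0^\infty\big(\mu_1\phi^2+2\be U\psi\big)p^2\,dr .
\]

\begin{lemma}\label{lem:Gamma}
$\Gamma>0$.
\end{lemma}

\begin{proof}
We have $4\pi\Gamma=\mu_1|\phi|_4^4+2\langle L\psi,\psi\rangle$, with the scalar
product of $L^2(\R^3)$. The second variation at $U$ of the quotient in (F6) is
nonnegative, that is,
\[
 \langle Lh,h\rangle\ge-\frac{2\langle U^3,h\rangle^2}{|U|_4^4}
 \qquad\text{for }h\in H^2(\R^3).
\]
From $LU=-2U^3$ we get $-2\langle U^3,\psi\rangle=\be\int_{\R^3}U^2\phi^2$,
which lies between $0$ and $\be|U|_4^2|\phi|_4^2$. Hence
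$4\pi\Gamma\ge(\mu_1-\be^2)|\phi|_4^4>0$, because $\be\le\frac34$ and
$\mu_1\ge1$.
\end{proof}

\begin{lemma}\label{lem:resonance}
Let $(u_n,v_n)$ be positive solutions with frequencies $(\la_n,1)$ that converge
uniformly to $(0,U)$. Then $\la_n\to0$ and, along a subsequence,
\[
 u_n(0)^2\asymp\sqrt{\la_n}\qquad\text{and}\qquad |u_n|_2\asymp1 .
\]
\end{lemma}

\begin{proof}
Throughout, $n$ is large. By \eqref{eq:comp} we have $v_n,U\le Ce^{-r/2}$. Put
$\eps_n=u_n(0)$ and $y_n=ru_n/\eps_n$. Then $0\le y_n\le r$ and
\[
 y_n''=(\la_n-\mu_1u_n^2-\be v_n^2)y_n,\qquad y_n(0)=0,\quad y_n'(0)=1 .
\]
Integrating $(py_n'-p'y_n)'$ we obtain
\begin{equation}\label{eq:wronski}
 py_n'-p'y_n=p^2\Big(\frac{y_n}{p}\Big)'=-A_n-B_n,
\end{equation}
where
\[
 A_n(r)=\int_0^r(\mu_1u_n^2-\la_n)\,py_n,\qquad
 B_n(r)=\be\int_0^r(v_n^2-U^2)\,py_n .
\]
For fixed $n$, both $y_n$ and $y_n'$ decay exponentially. Therefore
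\begin{equation}\label{eq:balance}
 A_n(\infty)+B_n(\infty)=0 .
\end{equation}
This implies $\la_n\le\mu_1\eps_n^2+\be|v_n^2-U^2|_\infty\to0$. By continuous
dependence for the initial value problem, $y_n\to p$ locally uniformly, and so
$u_n/\eps_n\to\phi$ pointwise.

\medskip
{\sc Step 1:} $\eps_n^{-2}B_n(\infty)\to2\be\int_0^\infty U\psi p^2$.

The function $\psi_n=(v_n-U)/\eps_n^2$ solves
\[
 -\De\psi_n+\psi_n-(v_n^2+v_nU+U^2)\psi_n=\be(u_n/\eps_n)^2v_n .
\]
The operator on the left tends to $L$ in the norm of operators from $H^2_{rad}$
to $L^2_{rad}$. The right hand side tends to $\be\phi^2U$ in $L^2$. By (F6),
$\psi_n\to\psi$ in $H^2$, hence uniformly. Since
$\eps_n^{-2}B_n(\infty)=\be\int_0^\infty\psi_n(v_n+U)py_n$, the claim follows by
dominated convergence.

\medskip
{\sc Step 2:} $y_n\le C$ along a subsequence.

We may assume $\la_n/\eps_n^2\to\omega\in[0,\infty]$. We claim that
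$A_n(R)\ge A_n(\infty)$ for some fixed $R>0$. If $\omega>0$, choose $R$ with
$\mu_1\phi(R)^2<\omega$. Then $A_n$ decreases on $[R,\infty)$, by (F5). If
$\omega=0$, then \eqref{eq:balance} and Step~1 give
\[
 \frac{A_n(R)-A_n(\infty)}{\eps_n^2}=\frac{A_n(R)+B_n(\infty)}{\eps_n^2}
 \longrightarrow\Gamma-\mu_1\int_R^\infty\phi^2p^2,
\]
and this is positive for large $R$ by Lemma~\ref{lem:Gamma}. The claim is
proved.

By (F5), $A_n'$ changes sign at most once, and only from positive to negative.
Hence $A_n(r)\ge\min\{A_n(R),A_n(\infty)\}=-B_n(\infty)$ for $r\ge R$. Now
\eqref{eq:wronski} yields
\[
 p^2\Big(\frac{y_n}{p}\Big)'(r)\le B_n(\infty)-B_n(r)
 \le C\int_r^\infty se^{-s}\,ds\qquad\text{for }r\ge R .
\]
Since $p(R)\le p\le C$ on $[R,\infty)$ and $y_n\le R$ on $[0,R]$, an integration
gives $y_n\le C$.

\medskip
{\sc Step 3:} Conclusion.

Let $k_n=\sqrt{\la_n}$. We have $y_n''\le k_n^2y_n$ everywhere, and
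$y_n(1)\to p(1)>0$. For $r\ge1/k_n$, Step~2 gives
\[
 \mu_1u_n^2+\be v_n^2\le C\eps_n^2k_n^2+Ce^{-1/k_n}\le\tfrac34k_n^2,
\]
so that $y_n''\ge\frac14k_n^2y_n$ there. By \eqref{eq:comp} and Step~2,
\[
 ce^{-k_nr}\le y_n(r)\le Ce^{-k_nr/2}\qquad\text{for }r\ge1 .
\]
Consequently $\int_0^\infty py_n\asymp1/k_n$ and
$\int_0^\infty y_n^2\asymp1/k_n$. By \eqref{eq:balance}, Step~1 and dominated
convergence, which Step~2 justifies,
\[
 \frac{k_n^2}{\eps_n^2}\int_0^\infty py_n
 =\mu_1\int_0^\infty\frac{py_n^3}{r^2}+\frac{B_n(\infty)}{\eps_n^2}
 \longrightarrow\Gamma>0 .
\]
Thus $k_n\asymp\eps_n^2$, and
$|u_n|_2^2=4\pi\eps_n^2\int_0^\infty y_n^2\asymp\eps_n^2/k_n\asymp1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{thm:exist} and
\ref{thm:nonexist}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
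Suppose that \eqref{eq:main} has no solution.

a) By Lemma~\ref{lem:local}, both $e_1$ and $e_2$ are local maxima if
$\be<\tau_0\mu_2$, and neither is if $\be>\tau_0\mu_1$. This contradicts
Proposition~\ref{prop:one}.

b) Since $\mu_2<\mu_1$, we have $\be>\tau_0\mu_2$ or $\be<\tau_0\mu_1$. In
either case Lemma~\ref{lem:local} and Proposition~\ref{prop:one} show that $e_1$
is the only local maximum. In particular $Q(e_1)>Q(e_2)$, that is,
$a/b>\mu_2/\mu_1$. This proves the first assertion.

Now assume $\be<\mu_2$ and \eqref{eq:delta}, so that
\[
 d:=(\mu_1-\be)a^2-(\mu_2-\be)b^2\le0 .
\]
If $d=0$, then $(\mu_1a^2+\be b^2)^{-1/2}(aU,bU)$ solves \eqref{eq:system} with
$\la_1=\la_2=1$, and \eqref{eq:scaling} turns it into a solution of
\eqref{eq:main}. So $d<0$. By (F3) and the Cauchy--Schwarz inequality,
$Q(u,v)\le F(|\nabla u|_2^2)$ on $\cK$, where
\[
 F(t)=G\Big(\mu_1at^{3/2}+\mu_2b(1-t)^{3/2}
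      +2\be\sqrt{ab}\,t^{3/4}(1-t)^{3/4}\Big).
\]
In particular the differentiable function $f(t)=Q(W_{a,t},W_{b,1-t})$ satisfies
$f\le F$ on $(0,1)$. At $t_0=a^2/(a^2+b^2)$ the functions $W_{a,t_0}$ and
$W_{b,1-t_0}$ are proportional, so $f(t_0)=F(t_0)$. Hence
\[
 f'(t_0)=F'(t_0)=\frac{3Gd}{2\sqrt{a^2+b^2}}<0 .
\]
Let $w=(u,v)$ maximize $Q$ on the compact set
$\cK_0=\{(u,v)\in\cK:|\nabla u|_2^2\le t_0\}$. For $t$ slightly below $t_0$ we
have $Q(w)\ge f(t)>F(t_0)$, and therefore $|\nabla u|_2^2<t_0$. Every segment in
$\cK$ starting at $w$ thus begins in $\cK_0$, so $w$ is a critical point on
$\cK$. As $w\ne0$ and $e_1\notin\cK_0$, Lemma~\ref{lem:crit} gives $w=e_2$. But
$\cK_0$ is a neighborhood of $e_2$ in $\cK$ by \eqref{eq:t-small}. So $e_2$ is a
local maximum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
We assume \eqref{eq:threshold}. Suppose that there are positive solutions with
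$|u_n|_2/|v_n|_2\to\infty$. This ratio is invariant under \eqref{eq:scaling}, so
we may assume $u_n(0)+v_n(0)=1$ and pass to the limit as in
Lemma~\ref{lem:compact}.

\medskip
{\bf Case 1: $\la_1=0$.} Then $u=0$, so $v\neq0$ and $\la_2>0$. Applying
\eqref{eq:scaling} with factors that converge to a positive number, we arrange
$\la_{2,n}=1$. Then $v=U$ by (F2), and $|v_n|_2\to|U|_2$. By
Lemma~\ref{lem:resonance}, $|u_n|_2$ is bounded along a subsequence, a
contradiction.

\medskip
{\bf Case 2: $\la_1>0$.} Now we arrange $\la_{1,n}=1$. Since $u_n\le Ce^{-cr}$,
the norms $|u_n|_2$ are bounded, so $|v_n|_2\to0$. Hence $v=0$, and
$u=U/\sqrt{\mu_1}$ by (F2). If $\mu_1=1$, then Lemma~\ref{lem:resonance} applies
with the components interchanged, and contradicts $|v_n|_2\to0$. Let $\mu_1>1$.
We have $v_n\to0$ and $u_n\to u$ in $L^3$, so
$v_n^2+\be u_n^2\to\tau_0U^2/\mu_1$ in $L^{3/2}$. The equation for $v_n$, the
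Sobolev inequality and \eqref{eq:tau} now give
\[
 |\nabla v_n|_2^2\le\int_{\R^3}(v_n^2+\be u_n^2)v_n^2
 \le\Big(\frac1{\mu_1}+o(1)\Big)|\nabla v_n|_2^2,
\]
which is impossible for large $n$.
\end{proof}

\end{document}
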